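# Ten concurrent normals for every convex polytope in $\mathbb R^3$: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nasonov and Panina proved that every generic convex polytope in $\mathbb R^3$ has an interior point lying on at least ten normals to the boundary. We give a short proof that uses only Euler's formula and elementary convexity. It needs no genericity assumption, so it also proves the 10-normals conjecture of Nasonov, Panina and Siersma for all convex polytopes.

## 1. Introduction

Let $P\subset\mathbb R^3$ be a compact convex polytope with non-empty interior, and let $y\in\operatorname{int}P$. A point $z\in\partial P$ is the *base of a normal from $y$* if the plane through $z$ orthogonal to $y-z$ supports $P$. As usual, normals are counted by their bases.

**Theorem.** *Every such polytope $P$ has an interior point from which at least ten normals emanate.*

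**Previous results.** For smooth convex bodies in $\mathbb R^3$ the corresponding sharp bound is six (Heil [2], Pardon [7]). Nasonov, Panina and Siersma [6] proved the bound eight for all polytopes and conjectured the bound ten. They confirmed it for tetrahedra and triangular prisms, and found a tetrahedron for which ten cannot be improved.

Nasonov and Panina [4] proved the bound ten for all *generic* polytopes. In [5] they call that proof "quite involved" and mention "a slightly different proof" by Angst [1]. I know [1] only through this description, and I know of no other proof.

**What is new.** The proof in [4] divides the vertices into "nice" and "skew" ones. It establishes the structure of skew spherical polygons by a long case analysis, and then studies the closed curves formed by the acute edges. It also uses piecewise linear Morse theory, transversality of bifurcations, and non-smooth critical point theory.

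The proof below uses none of these. It studies one vertex and one convex set, and it relies on no result from the references. The statement is also stronger, since genericity is dropped. Non-generic polytopes cost only the last paragraph of the proof of Lemma 2.

**What is borrowed.** Active regions and the count in Lemma 1 come from [6], where the count is obtained by Morse theory for generic $y$. A related identity for closed normal cones is in [3]. The use of a double normal from a vertex to an edge comes from [4]. So does the distinction according to whether that double normal lies in a facet. The idea of following eight normals, among which no new ones may be born, is in [4, 6], as is a version of the first case of Step 3. The point $o$ in Step 1 gives the smallest enclosing spherical cap, which [6] uses for triangles.

## 2. Active faces

A *face* is a vertex, an edge or a facet. For a face $\Phi$, let $\Phi^\circ$ be its relative interior, and put
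$$N(\Phi)=\{n:\ \langle n,\cdot\rangle\text{ attains its minimum over }P\text{ exactly on }\Phi\},\qquad A(\Phi)=\Phi^\circ+N(\Phi).$$
Explicitly:

- For a facet $F$, $N(F)$ is the open ray of inner normals.
- For an edge $e$ of a facet $F$, let $\nu_{e,F}$ be the unit vector orthogonal to $e$ that points from $e$ into $F$. Then $N(e)$ consists of the vectors $n\perp e$ with $\langle n,\nu_{e,F}\rangle>0$ for both facets $F\supset e$. It is an open planar angle whose sides are the two rays $N(F)$.
- For a vertex $v$, $N(v)$ consists of the vectors $n$ with $\langle n,u\rangle>0$ for the direction $u$ of every edge leaving $v$.

Each $A(\Phi)$ is **open and convex** in $\mathbb R^3$. We say that $\Phi$ is *active at $y$* if $y\in A(\Phi)$. For $y\in\operatorname{int}P$, each active face contains the base of a normal from $y$ in its relative interior. So it suffices to find an interior point with ten active faces.

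We use four immediate facts.

**(a)** *A vertex farthest from $y$ is active at $y$. If $y\in\operatorname{int}P$, a boundary point nearest to $y$ lies in a facet active at $y$.*

Indeed, $|x-y|\le|v-y|$ means $|x-v|^2\le2\langle y-v,x-v\rangle$. Also, a ball contained in $P$ can touch $\partial P$ only in relative interiors of facets.

**(b)** *If $z\in e^\circ$, then $e$ and both its facets $F,G$ are simultaneously active at interior points arbitrarily close to $z$.*

Take $z+\varepsilon(\nu_{e,F}+\nu_{e,G})$.

**(c)** *If $n$ is an inner normal of a facet containing $\Phi$, then $A(\Phi)+n\subset A(\Phi)$.*

Indeed, $\langle n,\cdot\rangle$ is minimal at every point of $\Phi$.

**(d)** *Let $x\in\overline{A(\Phi)}$ have orthogonal projection $x'\ne x$ on the affine hull of $\Phi$. Then $\langle x-x',y-x'\rangle>0$ for all $y\in\operatorname{int}P$.*

Indeed, $x-x'\in\overline{N(\Phi)}$ is an inner normal of a support plane at $x'$.

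**Lemma 1.** *Let $k_0,k_1,k_2$ be the numbers of vertices, edges and facets active at $y\in\operatorname{int}P$. Then*
$$k_0-k_1+k_2=2 .$$
*If $y$ is close enough to a vertex $v$, the same alternating count of the active faces containing $v$ equals $1$.*

*Proof.* Give each face $\Psi$ the sign $(-1)^{\dim\Psi}$. By Euler's formula the signs sum to $2$.

Group the faces according to their point nearest to $y$. The group of a point $z$ consists of the faces $\Psi\ni z$ with $\langle y-z,x-z\rangle\le0$ for all $x\in\Psi$. If this group is non-empty, it contains the face $\Phi$ with $z\in\Phi^\circ$, and $y-z\perp\Phi$. We check that the group is $\{\Phi\}$ if $\Phi$ is active, and has sum $0$ otherwise.

- If $\Phi$ is a facet, it is active and alone in its group.
- If $\Phi$ is an edge, the group also contains the facets $F\supset\Phi$ with $\langle y-z,\nu_{\Phi,F}\rangle\le0$. There are none exactly when $\Phi$ is active. There cannot be two, because $y-z$ is a positive combination of the two vectors $\nu_{\Phi,F}$.
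- If $\Phi$ is a vertex, let $j$ be the number of edge directions $u$ at $z$ with $\langle y-z,u\rangle\le0$. Then $j=0$ exactly when $\Phi$ is active. If $j\ge1$, these edges are consecutive around $z$ by convexity. They are not all the edges at $z$, because $y-z$ is a positive combination of the edge directions. So the group has one vertex, $j$ edges and $j-1$ facets.

Every active face occurs as such a $\Phi$ exactly once. This proves the first claim.

If $y$ is close to $v$, the nearest point of any face containing $v$ is close to $v$, so it lies on no face missing $v$. Hence the faces containing $v$ form a union of groups. Their signs sum to $1$, since equally many edges and facets contain $v$. $\square$

In particular there are $2k_1+2$ active faces. **It suffices to find an interior point with four active edges.**

**Lemma 2.** *There are a vertex $v$ and an edge $e\not\ni v$ such that*

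1. *$e^\circ$ meets $A(v)$;*
2. *all points of $A(v)$ close enough to $v$ lie in $A(e)$.*

*Proof.* The polytope $D=P-P$ is symmetric about its interior point $0$. By (a) and symmetry, at least two vertices and two facets of $D$ are active at $0$. By Lemma 1, some edge $E$ of $D$ is active at $0$. That is, for some $w\in E^\circ$ the function $\langle w,\cdot\rangle$ attains its maximum over $D$ exactly on $E$.

Let $e$ and $e'$ be the disjoint faces of $P$ on which this function is maximal and minimal, respectively. Then
$$-w\in N(e),\qquad w\in N(e'),\qquad E=e-e',$$
and $w=q-p$ for some $q\in e^\circ$, $p\in(e')^\circ$. Since $E$ is a segment, the faces $e,e'$ are an edge and a vertex, or two parallel edges. Replacing $w$ by $-w$ exchanges their roles.

In the first case we may assume $e'=\{v\}$. Then $q=v+w\in A(v)$, and $v=q-w$ lies in the open set $A(e)$, as required.

The second case does not occur for generic $P$. In that case, slide $p$ and $q$ together along the edges until one of them, say $p$, first reaches an endpoint $v$. Let $u$ be the unit direction of $e'$ from $v$. For small $t>0$ the point $q_t=v+w+tu$ lies in $e^\circ$. It also lies in $A(v)$, because $\langle w+tu,u\rangle=t$ and $\langle w,u'\rangle>0$ for the other edge directions $u'$ at $v$. If $y\in A(v)$ is close to $v$, then $t=\langle y-v,u\rangle$ is small and positive. The vector $y-q_t$ is orthogonal to $e$ and close to $-w$, so it lies in $N(e)$. Hence $y\in A(e)$. $\square$

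## 3. Proof of the theorem

Suppose that **at most three edges are active at each interior point of $P$.** Take $v$ and $e$ from Lemma 2, move $v$ to the origin, and put
$$\Omega=A(0)\cap A(e)\cap\operatorname{int}P .$$
We will show that the same eight faces are active throughout $\Omega$, and then find a ninth.

Let $K$ be the cone spanned by the unit directions $u_c$ of the edges $c$ leaving $0$. Fix an open ball $B$ about $0$ so small that:

- $B$ meets only faces containing $0$, and $P\cap B=K\cap B$;
- $A(0)\cap B\subset A(e)$;
- the second part of Lemma 1 applies in $B\cap\operatorname{int}P$.

### Step 1. Two edges at $0$ are active all the way across the corner

Call an edge $a\ni0$ *minimal for $y$* if $\langle y,u_a\rangle=\min_c\langle y,u_c\rangle$.

Suppose that $a$ is minimal for a point $y\in A(0)\cap B$, and put $\mu=\langle y,u_a\rangle>0$. Then $\mu u_a\in a^\circ$, and
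$$\langle y-\mu u_a,u_c\rangle\ge\mu\,(1-\langle u_a,u_c\rangle)>0\qquad(c\ne a).$$
So $a$ is active at $y$. The edge $e$ is active there too. Since minimality is unchanged by scaling $y$, our assumption gives:
$$\text{at most two edges are minimal for any point of }A(0)\cap\operatorname{int}K. \tag{1}$$

Let $o$ be the point of $\operatorname{conv}\{u_c\}$ nearest to $0$, written as a convex combination of the $u_c$. Then $\langle o,u_c\rangle\ge|o|^2>0$ for all $c$, with equality whenever $u_c$ has positive weight. At least two weights are positive, because $|o|<1$. Three positive weights would put $o$ in $\operatorname{int}K$, contrary to (1). Hence $o=\frac12(u_a+u_b)$ for two edges $a,b$, both minimal for $o$.

Consider the open planar angle
$$S=\{y\in\operatorname{int}K:\ \langle y,u_a\rangle=\langle y,u_b\rangle\}.$$
Let $S'\subset S$ be the set of points for which $a$ and $b$ are minimal. It is closed in $S$.

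It is non-empty. If $o\in\operatorname{int}K$, it contains $o$. Otherwise $a$ and $b$ lie in a facet, with inner normal $n$, and $S'$ contains $o+\varepsilon n$ for small $\varepsilon>0$.

It is also open in $S$. For $y\in S'$ the minimum equals $\langle y,o\rangle>0$, so $y\in A(0)$, and by (1) no third edge is minimal.

Therefore $S'=S$. Consequently **$0,a,b,e$ are all active on $S\cap B$.**

### Step 2. The active faces are constant on a convex set

Put
$$C=\Omega\cap A(a)\cap A(b).$$
This open convex set contains $S\cap B$, so $0\in\overline C$. At each point of $C$ exactly three edges are active, and hence exactly eight faces. Since the sets $A(\Phi)$ are open, the collection of active faces is locally constant on $C$, and therefore constant. We call these eight faces *active on $C$*.

Apply the second part of Lemma 1 at a point of $S\cap B$. The vertex $0$ and exactly two edges through it are active there. So exactly two facets through $0$ are active on $C$.

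To locate them, choose points $x_1,x_2\in B\setminus\{0\}$, one on each side of the angle $S$. They lie in $\overline C\cap\partial P$. Neither lies on $a$ or $b$, since $u_a$ and $u_b$ are not in the plane of $S$.

By (a), applied to points of $S$ near $x_i$, some facet $F_i\ni x_i$ is active on $C$. This facet contains $0$ because it meets $B$. Finally $F_1\ne F_2$, because the midpoint of $x_1x_2$ is interior to $P$. Thus **the facets through $0$ that are active on $C$ are exactly $F_1$ and $F_2$.**

### Step 3. $C=\Omega$

Suppose not. Since $\Omega$ is connected, some $y\in\Omega$ lies in $\overline C\setminus C$. Say $y\notin A(a)$, and let $z$ be the projection of $y$ on the line of $a$. As $y\in\overline{A(a)}$, we have $z\in a$ and $y-z\in\overline{N(a)}$. As $y\in A(0)$, we have $z\ne0$. There are two cases.

*Case 1: $y-z\in N(a)$.* Then $z\notin a^\circ$, so $z$ is the other endpoint of $a$. We have $\langle y-z,u\rangle>0$ for the directions $u$ of all other edges leaving $z$. Hence the vertex $z$ is active at the points of $A(a)$ near $y$, and so it is active on $C$. Fact (d), with $\Phi=\{z\}$ and $x=0$, gives $\langle -z,y-z\rangle>0$. This is false, since $y-z\perp a$.

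*Case 2: $y-z$ is an inner normal of a facet $F\supset a$.* The point $y/2$ lies in the convex set $\overline C$, and its projection on the plane of $F$ is $z/2\in a^\circ$. Points of $C$ near $y/2$ project close to $z/2$. Since they lie in $A(a)$, they project to the side of $a$ on which $F$ lies, and hence into $F^\circ$. So $F$ is active on $C$.

By Step 2, $F=F_i$ for some $i$, and so $x_i\in F\setminus a$. Fact (d), with $\Phi=a$ and $x=x_i$, gives $\langle\nu_{a,F},y-z\rangle>0$. This is false, since $y-z\perp F$.

### Step 4. A fourth edge

By Lemma 2, choose $q\in e^\circ\cap A(0)$. By (b), both facets through $e$ are active at a point of $\Omega=C$ near $q$. The vertex $0$ is active on $C$. So is a vertex farthest from $0$, by (a) and because $0\in\overline C$.

Three edges and two vertices leave room for at most three facets among the eight active faces. Hence one of the facets through $e$ is $F_1$ or $F_2$. Call it $H$, and let $n$ be its unit inner normal. Thus $H$ contains both $0$ and $e$.

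The open segment $(0,q)$ lies in $H^\circ$ and in the cone $A(0)$. It also lies in the open convex set $A(e)$, because its points near $0$ do and $q\in\overline{A(e)}$. By (c),
$$\alpha q+\tau n\in A(0)\cap A(e)\qquad\text{for }0<\alpha<1,\ \tau\ge0. \tag{2}$$

The plane spanned by $q$ and $n$ cuts $P$ in a polygon with side $[0,q]$. Let $x=\alpha q+\tau n$ be a third vertex of this polygon, so that $\tau>0$. We check that $0<\alpha<1$.

- Since $q\in N(0)$, we have $0<\langle q,x\rangle=\alpha|q|^2$. So $\alpha>0$.
- Since $q/2\in H\cap A(e)$, the vector $\nu=\nu_{e,H}$ lies in $N(e)$. Hence both $\langle\nu,-q\rangle$ and $\langle\nu,x-q\rangle=(1-\alpha)\langle\nu,-q\rangle$ are positive. So $\alpha<1$.

By (2), $x\in A(0)\cap A(e)$.

As a vertex of a plane section, $x$ lies on an edge $f$ of $P$, and we can take $f\not\ni0$. This is clear if $x$ is a vertex of $P$. If instead $x\in f^\circ$, then $0\in f$ would put $f$ in the cutting plane, and $x$ would not be a vertex of the polygon. Also $f\ne e$, because $\tau>0$. Thus $f\notin\{a,b,e\}$.

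The open set $A(0)\cap A(e)$ contains $x$, so it meets $f^\circ$. By (b), $f$ is active at some point of $\Omega=C$. At that point the four edges $a,b,e,f$ are active, contrary to our assumption.

Hence some interior point has at least four active edges. By Lemma 1 it has at least ten active faces, and so at least ten normals. $\blacksquare$
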